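\documentclass[11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\e}{\mathrm e}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\RePart}{\operatorname{Re}}
\newcommand{\ImPart}{\operatorname{Im}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Pcal}{\mathcal P}
\newcommand{\Lap}{\mathcal L}

\title[Sharp residual bounds for Schur-stable polynomials]{Sharp residual
bounds for Schur-stable polynomials and the order of exterior power sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

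\begin{document}

\begin{abstract}
Let \(r_n\) be the infimum of
\(\lVert P'-P'(0)P\rVert_{H^2}/\lVert P\rVert_{H^2}\) over polynomials of
degree \(n\) with \(P(0)=1\) and no zeros outside the closed unit disk.
We prove that
\[
 r_n=\exp\bigl(-(\lambda_*+o(1))\,n^{1/3}\bigr)\qquad(n\to\infty),
\]
where the constant \(\lambda_*\in(0,1.55)\) is determined by an extension
problem for positive definite functions. Tan, Wang, Huang, and Chen had
shown that \(\exp(-(1+o(1))\sqrt n\log n)\leq r_n\leq n/\sqrt2\).
We also find the optimal order in Erd\H{o}s Problem 973: if all
\(|z_j|\geq1\), then \(\max_{2\leq k\leq n+1}|z_1^k+\dots+z_n^k|\) is at
least a positive absolute constant.
\end{abstract}

\maketitle

\section{Introduction}

Exponentials solve the equation \(P'=P'(0)P\) exactly, and nonconstant
polynomials can solve it only approximately. We determine how good the
approximation can be when the zeros are confined to the closed unit disk.
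We also find the order of magnitude in the power-sum problem of Erd\H{o}s
from which this question arose.

Let \(\D\) be the open unit disk. Following Tan, Wang, Huang, and
Chen~\cite{TWHC}, let \(\Pcal_n\) consist of the polynomials \(P\) of degree
\(n\) with \(P(0)=1\) and all zeros in \(\overline\D\), and put
\[
 \rho(P)=\frac{\norm{P'-P'(0)P}_{H^2}}{\norm P_{H^2}},
 \qquad r_n=\inf_{P\in\Pcal_n}\rho(P).
\]
They proved that
\(\exp(-(1+o(1))\sqrt n\log n)\leq r_n\leq n/\sqrt2\) and asked for the
true order of \(r_n\). These bounds leave open even whether \(r_n\to0\).

\subsection*{Notation}

For polynomials, \(\norm\cdot_2\) is the \(H^2\) norm and
\(\norm\cdot_\infty\) is the maximum on the unit circle. For functions on
\(\R\) we write
\[
 \widehat u(y)=\int_\R u(x)\e^{-ixy}\,dx,\qquad
 \Lap u(s)=\int_0^\infty u(x)\e^{-sx}\,dx,\qquad
 u^\sharp(x)=\e^{-|x|}+|x|\,u(x).
\]
A \emph{positive definite} function is the Fourier transform of a finite
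positive measure. For \(c>0\), put
\[
 \varphi_c(x)=\frac{2\sinh x}{x}-2c\,\e^{|x|},
 \qquad\text{so that}\qquad
 \varphi_c^\sharp(x)=\e^{|x|}(1-2c|x|).
\]
A pair \((c,a)\) of positive numbers is \emph{admissible} if there is a real
even function \(\varphi\), equal to \(\varphi_c\) on \([-a,a]\), such that
both \(\varphi\) and \(\varphi^\sharp\) are positive definite. This is
Krein's extension problem~\cite{Krein} with one extra constraint. Define
\[
 \lambda_*=\Bigl(\frac{9\pi^2}{8}\,
 \sup\{ca^2:(c,a)\text{ is admissible}\}\Bigr)^{1/3}.
\]

Our main theorem gives the asymptotics of \(\log r_n\).

\begin{theorem}[Sharp residual bound]\label{thm:main}
We have \(0<\lambda_*<1.55\) and
\[
 \lim_{n\to\infty}\frac{\log(1/r_n)}{n^{1/3}}=\lambda_*.
\]
\end{theorem}

The lower bound for \(r_n\) is proved in Section~\ref{sec:lower} and the
upper bound in Section~\ref{sec:upper}. Write the residual as \(\e^{-L}\).
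The argument has four steps.

\begin{enumerate}[label=\emph{Step \arabic*.},leftmargin=*,itemsep=2pt,wide]
\item\emph{A Gaussian arc} (\S\S\ref{subsec:norm}--\ref{subsec:arc}).
Near its maximum on the circle, \(P\) imitates an exponential on an arc of
length about \(\sqrt{L/n}\). A bounded holomorphic function built from
\(P'/P\) is exponentially small there, and the integral of its logarithm
over the arc has size \(L^{3/2}/\sqrt n\). This is the source of the
exponent \(1/3\).
\item\emph{The limit problem} (\S\ref{subsec:limit}).
For \(L\asymp n^{1/3}\), the arc shrinks to a point and leaves a singular
inner factor. After a Laplace transform, this factor prescribes
\(\varphi\) on \([-a,a]\). The two positivity conditions record the
position of the maximum and the location of the zeros.
\item\emph{Reversing the limit}
(\S\S\ref{subsec:model}--\ref{subsec:spread}).
From an admissible pair we build a model logarithmic derivative and spread
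its singular factor over an arc. This requires both positivity conditions
to be strict, which is arranged in Appendix~\ref{app}.
\item\emph{Placing the zeros}
(\S\S\ref{subsec:zeros}--\ref{subsec:residual}).
The model is matched by the logarithmic derivative of a polynomial, with an
error much smaller than \(\e^{-L}\).
\end{enumerate}

The residual was introduced to study a problem of
Erd\H{o}s~\cite[p.~213]{Erdos1965}, which is Problem~7.3
in~\cite{Hayman1974} and Problem~973 in~\cite{Bloom973}. Put
\[
 M_n(z)=\max_{2\leq k\leq n+1}\Bigl|\sum_{j=1}^nz_j^k\Bigr|,
 \qquad
 \Delta_n=\inf\{M_n(z):|z_1|,\dots,|z_n|\geq1\}.
\]
Erd\H{o}s asked whether \(M_n(z)\) can be exponentially small on such
configurations with \(z_1=1\). Luo, Yang, and Zhu~\cite{LYZ} showed that it
cannot, and the bound was improved in~\cite{TWHC} to
\(\Delta_n\geq\exp(-(1+o(1))\sqrt n\log n)\). Both papers ask whether
\(\Delta_n\) stays away from zero. It does.

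\begin{theorem}[Exterior power sums]\label{thm:power}
There is an absolute constant \(\kappa>0\) such that
\(\kappa\leq\Delta_n\leq1\) for every \(n\geq1\).
\end{theorem}

The order is the same under the normalization \(z_1=1\), since any \(n\)
distinct \((n+2)\)-th roots of unity give \(M_n(z)\leq2\). By
Theorem~\ref{thm:main}, the inequality \(\Delta_n\geq r_n/n\) used
in~\cite{TWHC} cannot yield Theorem~\ref{thm:power}. We give a separate
proof in Section~\ref{sec:power}.

\section{Proof of the lower bound}\label{sec:lower}

We need two standard facts. If \(P\) has degree \(n\) and zeros
\(\beta_j\in\overline\D\), then
\begin{equation}\label{eq:turan}
 \RePart\frac{wP'(w)}{P(w)}=\sum_{j=1}^n\RePart\frac1{1-\beta_j/w}
 \geq\frac n2\qquad(|w|\geq1,\ P(w)\neq0).
\end{equation}
Also, \(\norm Q_2\leq\norm Q_\infty\leq\sqrt{n+1}\norm Q_2\) whenever
\(\deg Q\leq n\). In this section and the next, the variables \(w\) and
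\(s\) are related by
\[
 s=\frac{w+1}{w-1},\qquad w=\frac{s+1}{s-1}.
\]
The region \(|w|>1\), including \(\infty\), corresponds to \(\RePart s>0\).
Its Poisson kernel at the boundary point \(1\) is
\(\RePart s=(|w|^2-1)/|w-1|^2\).

Suppose that \(0<\lambda<\limsup n^{-1/3}\log(1/r_n)\), and put
\(L=\lambda n^{1/3}\). Along a sequence of degrees there are
\(P\in\Pcal_n\) with \(\sqrt{n+1}\,\rho(P)=o(\e^{-L})\). We shall show that
\(\lambda\leq\lambda_*\).

\subsection{Normalization at the maximum}\label{subsec:norm}

This normalization, and the integrating factor used in the next
subsection, are taken from~\cite{TWHC}. Let \(|P|\) attain its maximum on
the unit circle at \(\tau\), and set
\[
 G(w)=P(\tau w)/P(\tau),\qquad\mu=\tau P'(0),\qquad E=G'-\mu G,
 \qquad d=G'(1).
\]
Then \(G(1)=\norm G_\infty=1\) and \(\norm E_2=\rho(P)\norm G_2\), so
\(\norm E_\infty=o(\e^{-L})\). The number \(d\) is real because
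\(|G(\e^{i\theta})|\) is maximal at \(\theta=0\). By \eqref{eq:turan} and
Bernstein's inequality, \(n/2\leq d\leq n\). Moreover
\(|\mu-d|=|E(1)|=o(1)\). Passing to a subsequence, we assume that
\(d/n\to c\in[\frac12,1]\).

\subsection{The Gaussian arc}\label{subsec:arc}

Consider the rational function
\[
 h(w)=\frac{E(w)}{wG'(w)}=\frac1w-\frac{\mu G(w)}{wG'(w)}.
\]
By \eqref{eq:turan}, \(|h|\leq1+2|\mu|/n\leq4\) on \(|w|\geq1\) for large
\(n\). Let \(w=\e^{i\theta}\) with \(d\theta^2/2\leq L\). Integrating along
the circle gives
\[
 \e^{-\mu(w-1)}G(w)=1+\int_1^w\e^{-\mu(t-1)}E(t)\,dt=1+o(1),
\]
because \(|\e^{-\mu(t-1)}|\leq(1+o(1))\e^{d\theta^2/2}\) on the path. Hence
\(|G(w)|\geq\frac12\e^{-d\theta^2/2}\), and \eqref{eq:turan} yields
\(|h(w)|\leq2|E(w)|/(n|G(w)|)\leq\e^{-L+d\theta^2/2}\). Therefore
\[
 \log|h(\e^{i\theta})|\leq\log4-\bigl(L-d\theta^2/2\bigr)_+
 \qquad(|\theta|\leq\pi).
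\]
The support of the last term shrinks to \(\{0\}\), while
\begin{equation}\label{eq:mass}
 \frac1{2\pi}\int_{-\pi}^\pi\bigl(L-d\theta^2/2\bigr)_+\,d\theta
 =\frac{2L}{3\pi}\sqrt{\frac{2L}d}\longrightarrow a,
 \qquad\text{where}\quad ca^2=\frac{8\lambda^3}{9\pi^2}.
\end{equation}
The Poisson inequality for the subharmonic function \(\log|h|\) now gives
\begin{equation}\label{eq:singular}
 \limsup_{n\to\infty}|h(w)|\leq4\e^{-a\RePart s}\qquad(|w|>1).
\end{equation}

\subsection{Passage to the limit}\label{subsec:limit}

Let \(\beta_j\) be the zeros of \(G\), and put
\(\alpha_j=(1+\beta_j)/(1-\beta_j)\), so that \(\RePart\alpha_j\geq0\). For
\(x>0\) define
\[
 \psi_n(x)=\frac1n\sum_{j=1}^n\e^{-\alpha_jx},\qquad
 \phi_n(x)=\frac{\psi_n(x)-\e^{-x}}x.
\]
Since \(\sum_j(1-\beta_j)^{-1}=d\), the limit
\(\phi_n(0+)=2-2d/n\) is real and lies in \([0,1]\). Thus both functions
extend to bounded continuous Hermitian functions on \(\R\), and
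\(\psi_n=\phi_n^\sharp\).

Such a function \(u\) is positive definite if \(\RePart\Lap u\geq0\) in the
right half-plane, because \(2\RePart\Lap u(\sigma+iy)\) is the Fourier
transform of \(\e^{-\sigma|x|}u(x)\). We have
\(\Lap\psi_n(s)=\frac1n\sum_j(s+\alpha_j)^{-1}\), whose real part is
positive. Frullani's integral and the maximum principle give
\[
 \RePart\Lap\phi_n(s)=\frac1n\sum_j\log\Bigl|\frac{s+1}{s+\alpha_j}\Bigr|
 =-\frac1n\log\Bigl|\frac{G(w)}{w^n}\Bigr|\geq0.
\]
So \(\phi_n\) and \(\psi_n\) are positive definite and bounded by \(1\).
Along a subsequence, \(\phi_n\to\varphi\) and
\(\psi_n\to\varphi^\sharp\) weak-\(*\) in \(L^\infty(\R)\). The limits are
bounded and their Fourier transforms are positive distributions. After a
change on a null set, they are therefore positive definite.

From \(2/(w-\beta_j)=(s-1)-(s-1)^2/(s+\alpha_j)\) we obtain
\begin{equation}\label{eq:dictionary}
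 \frac{wG'(w)}{nG(w)}=\frac{s+1}2-\frac{s^2-1}2\,\Lap\psi_n(s).
\end{equation}
Since \(\Lap\varphi_c^\sharp(s)=(s-1)^{-1}-2c(s-1)^{-2}\), it follows for
\(\RePart s\geq2\) that
\[
 \Lap(\psi_n-\varphi_c^\sharp)(s)
 =-\frac2{(s-1)^2}\Bigl(\frac{G'(w)}{nG(w)}-c\Bigr)
 =-\frac2{(s-1)^2}\Bigl(h(w)\frac{wG'(w)}{nG(w)}+\frac\mu n-c\Bigr).
\]
In this half-plane \eqref{eq:dictionary} is \(O(|s|^2)\), uniformly in
\(n\). Letting \(n\to\infty\) and using \eqref{eq:singular}, we find
\[
 |\Lap(\varphi^\sharp-\varphi_c^\sharp)(s)|\leq C\e^{-a\RePart s}
 \qquad(\RePart s\geq2).
\]
Divide by \(s^2\) and move the line in the Laplace inversion formula to the
right. This shows that \(\varphi^\sharp=\varphi_c^\sharp\) on \([0,a]\), so
\(\varphi=\varphi_c\) on \([-a,a]\). The function \(\RePart\varphi\) then
shows that \((c,a)\) is admissible, and \eqref{eq:mass} gives
\(\lambda\leq\lambda_*\). We have proved
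\begin{equation}\label{eq:limsup}
 \limsup_{n\to\infty}n^{-1/3}\log(1/r_n)\leq\lambda_*.
\end{equation}

\section{Proof of the upper bound}\label{sec:upper}

Let \((c,a_0)\) be admissible and let \(0<a<a_0\). Define \(\lambda\) by
\(8\lambda^3=9\pi^2ca^2\), and put \(L=\lambda n^{1/3}\). We shall show that
\(r_n\leq\e^{-(1-o(1))L}\).

By Lemma~\ref{lem:strict}, there are \(\eta>0\) and a real even function
\(\varphi\) of compact support, smooth on \([0,\infty)\) and equal to
\(\varphi_c\) on \([-a,a]\), such that, with \(\psi=\varphi^\sharp\),
\begin{equation}\label{eq:strict}
 \widehat\varphi(y)\geq\frac\eta{1+y^2},\qquad
 \widehat\psi(y)\geq\frac\eta{1+y^2}\qquad(y\in\R).
\end{equation}

\subsection{The model logarithmic derivative}\label{subsec:model}

Guided by \eqref{eq:dictionary}, set
\[
 f(w)=\frac{s+1}2-\frac{s^2-1}2\,\Lap\psi(s).
\]
This function is holomorphic in \(|w|>1\), and \(f(\infty)=1\). On
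\((0,\infty)\), the smooth function \(v=\psi''-2\psi'+\psi\) decays
exponentially together with its derivatives, and it vanishes on \((0,a]\).
Two integrations by parts give
\((s-1)^2\Lap(\psi-\varphi_c^\sharp)=\Lap v\) for \(\RePart s>1\). Hence,
for all \(|w|>1\),
\begin{equation}\label{eq:model}
 f(w)=w\bigl(c-B(w)g(w)\bigr),\qquad B(w)=\e^{-as},\qquad
 g(w)=\frac12\int_0^\infty v(a+x)\e^{-sx}\,dx.
\end{equation}
Two more integrations by parts show that \(g=O((1+|s|)^{-2})\). Thus \(g\)
is bounded and \(|g(w)|\leq C|w-1|^2\). In particular, \(f\) is continuous
up to the unit circle.

At \(s=iy\) we have
\(\RePart f=\frac12+\frac14(1+y^2)\widehat\psi(y)\). By \eqref{eq:strict}
and the minimum principle,
\begin{equation}\label{eq:positive}
 \RePart f(w)\geq\frac12+\frac\eta4\qquad(|w|\geq1).
\end{equation}
Next, \((\Lap\varphi)'(s)=(s+1)^{-1}-\Lap\psi(s)\) and
\(w\,ds/dw=-(s^2-1)/2\), so \(w\frac d{dw}\Lap\varphi(s)=1-f(w)\). As
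\(\Lap\varphi(s)\to0\) when \(w\to1\), integration along the circle gives
\begin{equation}\label{eq:V}
 V(\theta):=\int_0^\theta\ImPart f(\e^{iu})\,du
 =\tfrac12\,\widehat\varphi\bigl(\cot(\theta/2)\bigr)>0
 \qquad(0<|\theta|\leq\pi).
\end{equation}

\subsection{Spreading the singular factor}\label{subsec:spread}

Put \(\ell_n(\theta)=(L-cn\theta^2/2)_+\) and
\[
 O_n(w)=\exp\Bigl(-\frac1{2\pi}\int_{-\pi}^\pi
 \frac{w+\e^{i\theta}}{w-\e^{i\theta}}\,\ell_n(\theta)\,d\theta\Bigr)
 \qquad(|w|>1).
\]
Then \(|O_n|\leq1\). By the computation in \eqref{eq:mass}, \(O_n\to B\)
uniformly outside every neighborhood of \(1\). We can therefore choose
\(\gamma_n,\gamma_n'\to0\) so that
\(B_n(w)=(1+\gamma_n+\gamma_n'/w)O_n(w)\) satisfies \(B_n-B=O(w^{-2})\) at
infinity. Define
\[
 f_n(w)=w\bigl(c-B_n(w)g(w)\bigr).
\]
The difference \(f_n-f=w(B-B_n)g\) vanishes at infinity. It tends to zero
uniformly in \(1<|w|\leq2\), since \(g(w)\to0\) as \(w\to1\), and hence
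uniformly in \(|w|>1\). For large \(n\), the functions \(f_n\) are thus
uniformly bounded, with \(f_n(\infty)=1\) and, by \eqref{eq:positive},
\(\RePart f_n\geq\frac12+\frac\eta8\).

Let \(\delta=n^{-1/2}\) and \(R=\e^{4\delta}\). The function \(\ell_n\) has
Lipschitz constant \(O(n^{2/3})\), and the Poisson kernel at radius \(R\)
has first absolute moment \(O(\delta\log n)\). Since
\(n^{1/6}\log n=o(L)\), we obtain, uniformly in \(\theta\),
\begin{equation}\label{eq:Bn}
 \log|B_n(R\e^{i\theta})|=-\ell_n(\theta)+o(L).
\end{equation}

\subsection{Placing the zeros}\label{subsec:zeros}

The next lemma uses the classical device of adding a function to its
reflection in the circle. For related approximation theorems see Rubinstein
and Saff~\cite{RubinsteinSaff} and Komarov~\cite{Komarov}.

\begin{lemma}\label{lem:zeros}
Let \(m\geq1\) be an integer, let \(0<\delta<1\), and let
\(\eta'm\delta\geq1\). Suppose that \(\phi\) is holomorphic in
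\(|w|>\e^{-2\delta}\) and at infinity, with
\[
 \phi(\infty)=m,\qquad|\phi|\leq C_0m,\qquad
 \RePart\phi\geq(\tfrac12+\eta')m.
\]
Then there is a polynomial \(Q\) of degree \(m\), with all zeros on the unit
circle, such that
\[
 \Bigl|\frac{wQ'(w)}{Q(w)}-\phi(w)\Bigr|
 \leq\frac{Cm}\delta\,\e^{-2\eta'm\delta}\qquad(|w|=\e^{2\delta}),
\]
where \(C\) depends only on \(C_0\).
\end{lemma}

\begin{proof}
Put
\[
 W(w)=w^m\exp\int_\infty^w(\phi(t)-m)\frac{dt}t,\qquad
 W^*(w)=w^m\,\overline{W(1/\bar w)}.
\]
These functions are holomorphic and zero-free in \(|w|>\e^{-2\delta}\) and
in \(|w|<\e^{2\delta}\), respectively. The quotient \(b=W^*/W\) has modulus
one on the unit circle. Its logarithmic derivative
\(wb'/b=m-\phi(w)-\overline{\phi(1/\bar w)}\) is \(O(m)\) and has real part
at most \(-2\eta'm\). So \(|b|\) decreases strictly along rays, with
\(|b|\leq\e^{-2\eta'm\delta}\) on \(|w|=\e^\delta\) and
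\(|1/b|\leq\e^{-2\eta'm\delta}\) on \(|w|=\e^{-\delta}\).

It follows that the zeros of \(H=W+W^*\) between these two circles lie on
the unit circle. By the argument principle there are \(m\) of them. Let
\(Q\) have exactly these zeros. For \(|w|=\e^{2\delta}\),
\[
 \frac{Q'(w)}{Q(w)}=\frac1{2\pi i}
 \Bigl(\oint_{|t|=\e^\delta}-\oint_{|t|=\e^{-\delta}}\Bigr)
 \frac{H'(t)}{H(t)}\,\frac{dt}{w-t}.
\]
Up to an error \(O(m\e^{-2\eta'm\delta})\), the quotient \(H'/H\) equals
\(W'/W\) on the outer circle and \((W^*)'/W^*\) on the inner one. By
Cauchy's formula these main terms contribute \(\phi(w)/w\) and \(0\). The
error is as claimed, since \(|w-t|\geq\delta\).
\end{proof}

Apply the lemma with \(m=n-2\), \(\delta=n^{-1/2}\), \(\eta'=\eta/16\), and
\(\phi(w)=nf_n(\e^{2\delta}w)-2\). The polynomial
\(P(w)=w^2Q(\e^{2\delta}w)\) has degree \(n\), its zeros lie in \(\D\), and
\begin{equation}\label{eq:match}
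 \frac{wP'(w)}{P(w)}=nf_n(Rw)+O\bigl(\e^{-n^{2/5}}\bigr)\qquad(|w|=1).
\end{equation}

\subsection{The residual}\label{subsec:residual}

Put \(\mu=cnR\). By \eqref{eq:Bn}, \eqref{eq:match}, and \(\ell_n\leq L\),
\begin{equation}\label{eq:relative}
 \Bigl|\frac{P'(\e^{i\theta})}{P(\e^{i\theta})}-\mu\Bigr|
 \leq\e^{-\ell_n(\theta)+o(L)}.
\end{equation}
Integrating \eqref{eq:match} gives
\[
 \log\Bigl|\frac{P(\e^{i\theta})}{P(1)}\Bigr|
 =-n\int_0^\theta\ImPart f_n(R\e^{iu})\,du+o(1).
\]
Fix \(0<\epsilon<1\). The bound on \(g\) shows that
\(\ImPart f_n(R\e^{iu})=cR\sin u+O(u^2+1/n)\). Hence there is a fixed
\(\theta_0>0\) such that the last display is at most
\(-(1-\epsilon)cn\theta^2/2+O(1)\) for \(|\theta|\leq\theta_0\). For
\(\theta_0\leq|\theta|\leq\pi\) it equals \(-n(V(\theta)+o(1))\), which is
less than \(-L\) for large \(n\) by \eqref{eq:V}. In both ranges it is at
most \(-(1-\epsilon)(L-\ell_n(\theta))+O(1)\). Together with
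\eqref{eq:relative} and \(|P(1)|\leq\sqrt{n+1}\norm P_2\), this yields
\[
 \frac{\norm{P'-\mu P}_2}{\norm P_2}\leq\e^{-(1-\epsilon)L+o(L)}.
\]

It remains to meet the conditions at the origin. Since \(P(0)=P'(0)=0\), the
polynomial \(P_\tau(w)=\tau^{-1}P(w)+1+\mu w\) satisfies \(P_\tau(0)=1\) and
\(P_\tau'(0)=\mu\). For small \(\tau>0\) its zeros lie in \(\D\), by
Rouch\'e's theorem. As \(\tau\to0\) with \(n\) fixed,
\(\rho(P_\tau)\to\norm{P'-\mu P}_2/\norm P_2\). Thus
\(r_n\leq\e^{-(1-\epsilon)L+o(L)}\).

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let \(\epsilon\to0\) and \(a\to a_0\), and take the supremum over admissible
pairs. This gives \(\liminf n^{-1/3}\log(1/r_n)\geq\lambda_*\), which
matches \eqref{eq:limsup}. The bounds on \(\lambda_*\) are
Lemma~\ref{lem:constant}.
\end{proof}

The choice of norm plays no role at this scale.

\begin{corollary}
Theorem~\ref{thm:main} holds with the same constant when \(H^2\) is replaced
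by \(H^p\), \(1\leq p\leq\infty\).
\end{corollary}

\begin{proof}
On polynomials of degree at most \(n\), any two of these norms differ by a
factor of at most \(n+1\).
\end{proof}

\section{Exterior power sums}\label{sec:power}

This section proves Theorem~\ref{thm:power}. Its notation is independent of
the previous two sections. Put \(N=n+1\) and \(p_k=\sum_jz_j^k\).

For the upper bound we use a traditional source of examples, the zeros
\(x_0,\dots,x_n\) of \(\sum_{k\leq N}x^k/k!\). The logarithm of this
polynomial is \(x+O(x^{N+1})\), so \(\sum_jx_j^{-k}=0\) for
\(2\leq k\leq N\). Let \(x_0\) have the largest modulus. The numbers
\(z_j=x_0/x_j\), \(1\leq j\leq n\), satisfy \(|z_j|\geq1\) and \(p_k=-1\)
for \(2\leq k\leq N\). Hence \(\Delta_n\leq1\).

For the lower bound we start from the exponential factorization used by
Turturean~\cite{Turturean} and by Luo, Yang, and Zhu~\cite{LYZ}. As
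in~\cite{LYZ}, the contradiction comes from analytic continuation outside
the disk. The new ingredient is a self-improving estimate for the arc on
which the factorization approximates the polynomial. It needs only
\(M_n(z)\to0\), with no rate.

Suppose, then, that \(M=M_n(z)\to0\) along a sequence of configurations with
\(|z_j|\geq1\). All limits below refer to this sequence, and we assume
\(M\leq1/10\). After a rotation, \(\mu=-p_1\geq0\). Let
\(P(t)=\prod_j(1-z_jt)\). By Newton's identities, \(P'-\mu P\) is the
truncation to degree \(n\) of \(-P\sum_{k=2}^Np_kt^{k-1}\). Therefore
\(\norm{P'-\mu P}_2\leq nM\norm P_2\), as in
\cite[Proposition~3.1]{TWHC}. Since \(\norm{P'}_2\geq\frac n2\norm P_2\) by
\eqref{eq:turan}, we get \(\mu\geq N/5\).

We work in the coordinate \(t=\e^s\), \(s=x+iy\), and put
\[
 S(s)=\sum_{k=2}^Np_k\e^{ks},\qquad
 A(s)=\exp\Bigl(-\sum_{k=2}^N\frac{p_k}k\e^{ks}\Bigr),\qquad
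 J_0(s)=\exp(\mu\e^s-Ns).
\]
Then
\begin{equation}\label{eq:bloch}
 |A'(s)/A(s)|=|S(s)|\leq M/|x|\qquad(x<0).
\end{equation}
Expand \(J=J_0A=\sum_{j\geq-N}c_j\e^{js}\). The Taylor series of \(P(t)\)
and \(\exp(\mu t-\sum_{k=2}^Np_kt^k/k)\) agree through degree \(N\), and
\(\deg P<N\). Thus \(c_0=0\) and
\[
 J=Q+T,\qquad Q(s)=\e^{-Ns}P(\e^s)=\sum_{j<0}c_j\e^{js},\qquad
 T(s)=\sum_{j\geq1}c_j\e^{js}.
\]
The function \(Q\) has no zeros in \(x>0\).

\subsection{The first power sum}

Put \(K=N-\mu\). We claim that
\begin{equation}\label{eq:K}
 K/\sqrt N\longrightarrow+\infty.
\end{equation}
Otherwise \(K\leq C\sqrt N\) along a subsequence. Define \(x<0\) by
\(\nu:=\mu\e^x=\min(\mu,N)\e^{-1/\sqrt N}\). Then \(N/15\leq\nu\leq N\),
\(N-\nu=O(\sqrt N)\), and \(|x|\geq1/\sqrt N\). The equation \(c_0=0\) says
that
\[
 \frac1{2\pi}\int_{-\pi}^\pi\e^{\nu(\e^{iy}-1)-iNy}\,
 \frac{A(x+iy)}{A(x)}\,dy=0.
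\]
Without the last factor the integral equals \(\e^{-\nu}\nu^N/N!\), which is
at least a constant times \(N^{-1/2}\) by Stirling's formula. By
\eqref{eq:bloch}, removing that factor changes the integral by at most
\[
 \int_\R\e^{-2\nu y^2/\pi^2}\bigl(\e^{M\sqrt N|y|}-1\bigr)\,dy=o(N^{-1/2}).
\]
This contradiction proves \eqref{eq:K}.

Consequently \(0<K/\mu\leq4\), \(K\to\infty\), and \(K^2/\mu\to\infty\). We
also record that
\begin{equation}\label{eq:J0}
 J_0'(s)/J_0(s)=-K+\mu(\e^s-1)=-K+o(K)\qquad\text{whenever }\mu|s|=o(K).
\end{equation}

\subsection{An initial arc}

Let \(Z\) be the maximum of \(|J|\) on the line \(x=-1/K\), attained at
\(s_*=-1/K+iy_*\) with \(|y_*|\leq\pi\). Comparing with \(y=0\) and using
\eqref{eq:bloch} gives \(\mu\e^{-1/K}(1-\cos y_*)\leq MK|y_*|\). Hence
\(\mu|y_*|=o(K)\).

We next show that
\begin{equation}\label{eq:tail}
 |T(s)|\leq MZ\quad(x\leq-1/K),\qquad|Q(s)|\leq2Z\quad(x\geq-1/K).
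\end{equation}
For \(-1/K\leq x\leq-1/(2K)\) we have
\(\partial_x\log|J|\leq-K+2MK\leq0\), so \(|J|\leq Z\) on the line
\(x=-1/(2K)\). Write \(SJ=\sum_jg_j\e^{js}\). Parseval's identity on that
line gives
\[
 \sum_j|g_j|^2\e^{-j/K}\leq Z^2M^2\sum_{k\geq1}\e^{-k/K}\leq Z^2M^2K.
\]
By the Cauchy--Schwarz inequality, \(\sum_{j\geq1}|g_j|\e^{-j/K}\leq ZMK\).
The equation \(J'=(\mu\e^s-N-S)J\) reads \((N+j)c_j=\mu c_{j-1}-g_j\). Take
absolute values, multiply by \(\e^{-j/K}\), and sum over \(j\geq1\). Since
\(c_0=0\), we obtain
\[
 (N-\mu)\sum_{j\geq1}|c_j|\e^{-j/K}\leq ZMK.
\]
This is the first bound in \eqref{eq:tail}. The second follows from
\(Q=J-T\) and the maximum principle.

Put \(F=Q/J_0\), and call \(y\in\R\) \emph{good} if
\[
 \Bigl|\frac{F(iy)}{A(iy-1/K)}-1\Bigr|\leq\frac12.
\]
The functions \(Q(s_*+\zeta/K)/J(s_*)\) are bounded by \(2\) in
\(\RePart\zeta\geq0\). By \eqref{eq:bloch}, \eqref{eq:J0}, and
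\eqref{eq:tail}, they converge to \(\e^{-\zeta}\) locally uniformly on the
imaginary axis. By the Poisson formula they also converge locally uniformly
in the open half-plane. Taking \(\zeta=1+iv\), we see that, for
\(y=y_*+v/K\) and locally uniformly in \(v\),
\begin{equation}\label{eq:initial}
 \frac{Q(iy)}{J(s_*)}\longrightarrow\e^{-1-iv},\qquad
 \frac{J_0(iy)A(iy-1/K)}{J(s_*)}\longrightarrow\e^{-1-iv}.
\end{equation}
The second limit follows directly from \eqref{eq:bloch} and \eqref{eq:J0}.

Let \(\theta\) be the largest number in \([0,K/\mu]\) such that every \(y\)
with \(|y-y_*|\leq\theta\) is good. By \eqref{eq:initial} and
\(K^2/\mu\to\infty\),
\[
 X:=K\theta\longrightarrow\infty.
\]

\subsection{Continuation outside the disk}

Since \(Q\) has no zeros in \(x>0\) or at good points, there is a function
\(\Psi\), holomorphic in \(\RePart\zeta>0\) and continuous up to the segment
\([-i,i]\), such that \(\Psi(0)\) is real and
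\[
 \RePart\Psi(\zeta)=-\frac1X\log\frac{|Q(iy_*+\theta\zeta)|}{2Z}\geq0.
\]
By \eqref{eq:initial}, \(\Psi(0)\to0\). On the good interval, the continuous
logarithm of \(Q(iy)/J_0(iy)\) varies by \(O(1+MX)=o(X)\), in view of
\eqref{eq:bloch}. Hence, uniformly for \(\zeta\in[-i,i]\),
\[
 \Psi(\zeta)=\frac{N\theta\zeta-\mu\e^{iy_*}(\e^{\theta\zeta}-1)}{K\theta}
 +o(1)
 =\zeta-\frac{\mu\theta}K\sum_{j\geq2}\frac{\theta^{j-2}\zeta^j}{j!}+o(1).
\]
Pass to a subsequence on which \(\theta\to\theta_\infty\in[0,4]\) and
\(\mu\theta/K\to\gamma\in[0,1]\). On the segment, \(\Psi\) then converges
uniformly to the entire function
\(\Psi_\infty(\zeta)=\zeta-\gamma\sum_{j\geq2}\theta_\infty^{j-2}\zeta^j/j!\).

The functions \((1+\Psi_\infty)/(1+\Psi)-1\) are uniformly bounded on each
half-disk \(\{|\zeta|<R,\ \RePart\zeta>0\}\), and they tend to zero
uniformly on \([-i,i]\). By the two-constants theorem they tend to zero
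locally uniformly in the half-plane. So \(\Psi\to\Psi_\infty\) there, and
\(\Psi_\infty\geq0\) on the positive axis. This forces \(\gamma=0\). We
conclude that
\begin{equation}\label{eq:linear}
 \mu\theta=o(K),\qquad
 \Psi(\zeta)\longrightarrow\zeta\quad\text{locally uniformly in }
 \RePart\zeta>0.
\end{equation}

\subsection{Doubling the arc}

Let \(|y_0-y_*|\leq2\theta\) and put \(A_0=A(iy_0-1/K)\). We show that
\(F(iy_0)/A_0\to1\), uniformly in \(y_0\). Since eventually
\(2\theta\leq K/\mu\), this contradicts the maximality of \(\theta\).

Consider the square \(|x|\leq\theta\), \(|y-y_0|\leq\theta\). The segment
\(\Gamma\) on the line \(x=-1/K\) divides it into a left and a right part.
By \eqref{eq:bloch}, \eqref{eq:J0}, and \eqref{eq:linear},
\[
 |A_0J_0(s)|=Z\e^{-Kx+o(X)}
\]
throughout the square. In the right part, \(|Q(s)|\leq Z\e^{-Kx+o(X)}\).
Indeed, for any fixed \(\epsilon>0\), this follows from \eqref{eq:linear}
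when \(x\geq\epsilon\theta\), and it follows from \eqref{eq:tail} with the
loss of a factor \(\e^{\epsilon X}\) when \(x\leq\epsilon\theta\). As
\(F-A=-T/J_0\), we have
\begin{equation}\label{eq:sides}
 |F|\leq|A_0|\e^{o(X)}\ \text{ in the right part},\qquad
 |F-A|\leq|A_0|\e^{Kx+o(X)}\ \text{ in the left part}.
\end{equation}

Write \(\xi=s-iy_0=x+iv\), and introduce the entire function
\[
 \Phi(\xi)=\exp\Bigl(-\frac{K\xi}3+\frac{K\xi^2}{6\theta}\Bigr)
 \int_0^1\e^{-K\xi u/3}\,du,\qquad\Phi(0)=1.
\]
Both \(|\Phi|\) in the right part and \(\e^{Kx}|\Phi|\) in the left part are
at most
\[
 C\exp\Bigl(-\frac{K|x|}3+\frac{K(x^2-v^2)}{6\theta}\Bigr),
\]
which is at most \(C\e^{-X/6}\) on the boundary of the square. Apply
Cauchy's formula to \((F-A_0)\Phi/\xi\) on the right part and Cauchy's
theorem to \((F-A)\Phi/\xi\) on the left part, and add the results. With
\(\Gamma\) oriented upward, \eqref{eq:sides} gives
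\begin{equation}\label{eq:cauchy}
 \frac{F(iy_0)}{A_0}-1=\frac1{2\pi i}\int_\Gamma
 \Bigl(1-\frac{A(s)}{A_0}\Bigr)\Phi(\xi)\frac{ds}\xi
 +O\bigl(\e^{-X/6+o(X)}\bigr).
\end{equation}

On \(\Gamma\) we have \(|\Phi(\xi)/\xi|\leq CK/(1+K^2v^2)\). To compare
\(A(s)\) with \(A_0\), integrate \eqref{eq:bloch} along the path that runs
left to \(x=-1/K-|v|\), then vertically, then back to \(\Gamma\). This gives
\(|\log(A(s)/A_0)|\leq M+2M\log(1+K|v|)\). The integral in
\eqref{eq:cauchy} is therefore at most
\[
 C\int_\R\frac{\e^M(1+|u|)^{2M}-1}{1+u^2}\,du,
\]
which tends to zero with \(M\) by dominated convergence. So
\(F(iy_0)/A_0\to1\), and Theorem~\ref{thm:power} is proved.\qed

\section{Further questions}

Theorem~\ref{thm:main} identifies \(\lambda_*\) through an extremal problem,
but we have not solved that problem in closed form, and the bound \(1.55\)
comes from two simple necessary conditions. It would be interesting to
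compute \(\lambda_*\), to describe the extremal functions, and to find the
next term in \(\log r_n\).

The proof of Theorem~\ref{thm:power} uses compactness and gives no numerical
value of \(\kappa\). The best constant remains to be found, and we do not
know whether \(\Delta_n\) converges.

\appendix

\section{Two lemmas on admissible pairs}\label{app}

Throughout the appendix, \(\omega(y)=1+y^2\).

\begin{lemma}\label{lem:constant}
Every admissible pair satisfies \(c>\frac12\), and \(0<\lambda_*<1.55\).
\end{lemma}

\begin{proof}
Let \(\varphi\) correspond to an admissible pair \((c,a)\). Then
\(\varphi^\sharp\) is the characteristic function of a symmetric probability
measure, so \(1+\varphi^\sharp(x)\geq2\varphi^\sharp(x/2)^2\) by the
Cauchy--Schwarz inequality. This says that
\[
 \e^{-x}\geq1-2cx+2c^2x^2\qquad(0<x\leq a).
\]
Small values of \(x\) force \(c>\frac12\). The right side is always at least
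\(\frac12\), so \(a\leq\log2\). Next, \(\varphi(a)\geq-\varphi(0)\) gives
\[
 ca^2\leq\frac a{1+\e^a}\,(a+\sinh a)
 \leq\frac{\log2}3\Bigl(\log2+\frac34\Bigr)<0.334,
\]
since both factors increase on \((0,\log2]\). Hence
\(\lambda_*^3<3.71<1.55^3\).

For positivity, let \(\phi(x)=\frac12\e^{-3|x|}\). Then
\[
 \widehat\phi(y)=\frac3{9+y^2}\geq\frac1{3\omega(y)},\qquad
 \widehat{\phi^\sharp}(y)=\frac2{1+y^2}+\frac{9-y^2}{(9+y^2)^2}
 \geq\frac1{\omega(y)}.
\]
The functions \(\phi\) and \(\varphi_{3/4}\) have the same value and the
same one-sided derivatives at \(0\). Take an even
\(\chi\in C_c^\infty(\R)\) equal to \(1\) on \([-1,1]\), and put
\(u(x)=\chi(x/a)(\varphi_{3/4}-\phi)(x)\). As \(a\to0\), the functions \(u\)
and \(|x|u\) and their second derivatives have \(L^1\) norm \(O(a)\). Their
Fourier transforms are therefore \(O(a/\omega)\). For small \(a\), the
function \(\phi+u\) shows that \((\frac34,a)\) is admissible.
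\end{proof}

\begin{lemma}\label{lem:strict}
Let \((c,a_0)\) be admissible and \(0<a<a_0\). There is a real even function
\(\varphi\) of compact support, smooth on \([0,\infty)\) and equal to
\(\varphi_c\) on \([-a,a]\), such that \(\omega\widehat\varphi\) and
\(\omega\widehat{\varphi^\sharp}\) have positive lower bounds.
\end{lemma}

\begin{proof}
Let \(\phi=\chi\varphi_c\), where \(\chi\in C_c^\infty(\R)\) is real, even,
and equal to \(1\) on \([-a_0,a_0]\). Put
\[
 \beta=\bigl(\omega\widehat\phi,\ \omega\widehat{\phi^\sharp}\bigr),\qquad
 Tu=\bigl(\omega\widehat u,\ \omega\widehat{|x|u}\bigr).
\]
Operations and inequalities involving such pairs are componentwise, in the
sense of distributions. Integration by parts shows that the continuous
function \(\beta\) tends to \((4c,4c-2)\) at infinity. Since \(c>\frac12\),
there are \(b,Y>0\) with \(\beta\geq3b\) for \(|y|\geq Y\).

Say that a real even continuous function \(u\) has \emph{margin}
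\(\eta\geq0\) if it vanishes on a neighborhood of \([-a,a]\), the function
\(|x|u\) is bounded, and \(Tu+\beta\geq\eta\). Subtracting \(\phi\) from an
extension that makes \((c,a_0)\) admissible gives a function \(u_0\) with
margin \(0\). It suffices to find \(u\in C_c^\infty(\R)\) with positive
margin, for then \(\varphi=\phi+u\) has the required properties.

\emph{A multiplier inequality.}
Let \(u\) have margin \(0\). We claim that there is \(C_u>0\) with the
following property. If \(p\) is a real even measure supported in a
sufficiently small neighborhood of \(0\), and \(q=\widehat p\), then
\begin{equation}\label{eq:multiplier}
 T(u-u*p)+\beta\geq(1-q)(Tu+\beta)+q\beta-C_u|q'|.
\end{equation}
Because \(u\) vanishes near \(0\), we have
\(|x|(u*p)=(|x|u)*p+(u\sgn)*(xp)\), a form of Bedrosian's
identity~\cite{Bedrosian}. So it is enough to prove that
\(|\widehat{u\sgn}|\leq C_u/\omega\).

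Put \(\nu=\widehat{|x|u}\). Since \(|x|u\) is bounded and
\(\nu\geq-C/\omega\), this is a finite measure, and
\(|\nu|\leq\nu+2C/\omega\). Choose a Schwartz function \(k\geq0\) with
\(k\geq1\) on \([-1,1]\) and spectrum in \((-a,a)\). Then \(k*\nu=0\), so
\[
 |\nu|([y-1,y+1])\leq(k*|\nu|)(y)\leq C'/\omega(y).
\]
Now \(u\sgn=\zeta\cdot|x|u\), where \(\zeta\) is smooth and equals \(1/x\)
for \(|x|\geq a\). The transform \(\widehat\zeta\) is locally bounded,
because \(\zeta-\mathrm{p.v.}\,1/x\) has compact support. It decreases
rapidly, because all derivatives of \(\zeta\) of positive order are
integrable. Hence
\(\widehat{u\sgn}=(2\pi)^{-1}\widehat\zeta*\nu=O(1/\omega)\), which proves
the claim.

We shall also use a fixed kernel. Take a nonzero even
\(\chi_0\in C_c^\infty(-\frac12,\frac12)\) with \(\chi_0\geq0\). Let \(p_1\)
be the multiple of \((\chi_0*\chi_0)/(1+x^2)\) with integral one, and put
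\(m=\widehat{p_1}\). This Schwartz function is a positive multiple of
\(\widehat{\chi_0}^{\,2}*\e^{-|y|}\). So \(0<m\leq1=m(0)\) and
\(|m'|\leq m\).

\emph{Creating a positive margin.}
Put \(\epsilon=b/(2C_{u_0})\) and \(\Gamma(y)=1+\cosh\epsilon y\). Consider
the pairs of real even continuous functions that are \(o(\Gamma)\), normed
by \(\sup|\cdot|/\Gamma\). The pairs \(Tg\), with
\(g\in C_c^\infty(\R\setminus[-a_0,a_0])\) real and even, are dense in this
space. Indeed, suppose that even measures \(\sigma_1,\sigma_2\) with
\(\int\Gamma\,d|\sigma_j|<\infty\) annihilate all of them. The functions
\(H_j=\widehat{\omega\sigma_j}\) are even and holomorphic in a strip around
\(\R\), and \(H_1(x)+xH_2(x)=0\) for \(x>a_0\). This identity extends to the
whole strip. Its even and odd parts give \(H_1=H_2=0\), and density follows
from the Hahn--Banach theorem.

Since \(\beta-b\geq2b\) for \(|y|\geq Y\), there is an even continuous pair
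\(v\) of compact support with \(\Gamma(\beta-b)+v\geq2b\Gamma\). Choose
\(g\) as above with \(|Tg-v|\leq b\Gamma\). Then
\[
 \Gamma(\beta-b)+Tg\geq b\Gamma\geq2b.
\]
As \(Tg\) is a Schwartz pair, there is \(Y_1\geq Y\) with \(|Tg|\leq b\) for
\(|y|\geq Y_1\). Let
\[
 q_0(y)=1+m(\delta y)\,\Pi(\epsilon y),\qquad
 \Pi(t)=\sum_{j=0}^J\frac{t^{2j}}{(2j)!}.
\]
The even-degree Taylor polynomials of \(\e^{\pm t}\) are positive on \(\R\),
so \(|\Pi'|\leq\Pi\). Thus \(|q_0'|\leq2\epsilon q_0\) when
\(\delta\leq\epsilon\). For large \(J\) and small \(\delta\), the function
\(q_0\) is as close to \(\Gamma\) on \([-Y_1,Y_1]\) as we wish, and
\(q_0\geq1\) everywhere. We may therefore assume that
\[
 q_0(\beta-b)+Tg\geq b\qquad\text{on }\R.
\]
Put \(\tau=1/\sup q_0>0\). Then \(q=\tau q_0\) takes values in \([0,1]\) and
is the transform of a measure \(p\) supported in \([-\delta,\delta]\). Let
\(u_1=u_0-u_0*p+\tau g\). By \eqref{eq:multiplier},
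\[
 Tu_1+\beta\geq\tau\bigl(q_0(\beta-b)+Tg\bigr)\geq\tau b.
\]
So \(u_1\) has the positive margin \(\eta=\tau b\).

\emph{Truncation.}
Let \(\chi_\delta(x)=p_1(\delta x)/p_1(0)\), with a new small \(\delta\),
and let \(u_2=\chi_\delta u_1\). For \((U,\Theta)\) equal to \((u_1,\phi)\)
or \((|x|u_1,\phi^\sharp)\), write
\[
 \Theta+\chi_\delta U=\chi_\delta(\Theta+U)+(1-\chi_\delta)\Theta.
\]
The transform of the first term is at least the convolution of
\(\eta/\omega\) with a probability density that concentrates at \(0\) as
\(\delta\to0\). Since \(\omega(y)/\omega(y-t)\geq\e^{-|t|}\), it is at least
\(\eta/(2\omega)\) for small \(\delta\). The factor \(1-\chi_\delta\)
vanishes to second order at \(0\), so the second term and its second
derivative tend to zero in \(L^1\). Its transform is thus
\(o(1)/\omega\). Hence \(u_2\), which has compact support, has margin
\(\eta/4\) for small \(\delta\).

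\emph{Smoothing.}
Finally, let \(u_3=u_2*(\delta^{-1}p_1(\cdot/\delta))\in C_c^\infty(\R)\),
again with a new small \(\delta\). Apply \eqref{eq:multiplier} with
\(q(y)=1-m(\delta y)\in[0,1]\). This gives
\[
 Tu_3+\beta\geq(1-q)\eta/4+q\beta-C_{u_2}\delta.
\]
For \(|y|\geq Y\), the right side is at least
\(\min(\eta/4,3b)-C_{u_2}\delta\). For \(|y|\leq Y\), it tends uniformly to
\(\eta/4\) as \(\delta\to0\). So \(u_3\) has positive margin when \(\delta\)
is small.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bedrosian}
E.~Bedrosian,
A product theorem for Hilbert transforms,
\emph{Proc. IEEE} \textbf{51} (1963), 868--869.

\bibitem{Bloom973}
T.~F. Bloom,
\emph{Erd\H{o}s Problem \#973},
\url{https://www.erdosproblems.com/973}.

\bibitem{Erdos1965}
P.~Erd\H{o}s,
Some recent advances and current problems in number theory,
in \emph{Lectures on Modern Mathematics}, Vol.~III,
Wiley, New York, 1965, pp.~196--244.

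\bibitem{Hayman1974}
W.~K. Hayman,
Research problems in function theory: new problems,
in \emph{Proceedings of the Symposium on Complex Analysis
(Canterbury, 1973)},
London Math. Soc. Lecture Note Ser., vol.~12,
Cambridge Univ. Press, London, 1974, pp.~155--180.

\bibitem{Komarov}
M.~A. Komarov,
Rate of approximation by logarithmic derivatives of polynomials whose zeros
lie on a circle,
arXiv:1804.08918, 2018.

\bibitem{Krein}
M.~G. Krein,
Sur le probl\`eme du prolongement des fonctions hermitiennes positives et
continues,
\emph{C. R. (Doklady) Acad. Sci. URSS} \textbf{26} (1940), 17--22.

\bibitem{LYZ}
Y.~Luo, R.~Yang, and K.~Zhu,
Exterior power sums,
arXiv:2607.22017, 2026.

\bibitem{RubinsteinSaff}
Z.~Rubinstein and E.~B. Saff,
Bounded approximation by polynomials whose zeros lie on a circle,
\emph{Proc. Amer. Math. Soc.} \textbf{29} (1971), 482--486.

\bibitem{TWHC}
X.~Tan, Q.~Wang, W.~Huang, and K.~Chen,
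Residual bounds for Schur-stable polynomials,
arXiv:2608.02043, 2026.

\bibitem{Turturean}
D.~Turturean,
A global upper bound for possible constants in Erd\H{o}s Problem \#973,
unpublished manuscript, April 2026, as described in~\cite{LYZ}.

\end{thebibliography}
\end{document}
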